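\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A short proof of the Li--Yang gradient estimate for the insulated conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the conductivity equation outside two insulators at distance $\varepsilon$ in $\bR^n$. Li and Yang proved that for $n\ge3$ the gradient of a solution is at most of order $\varepsilon^{-1/2+\beta}$, with $\beta>0$. We give a short proof of their pointwise estimate under the original hypotheses, namely $C^2$ inclusions and H\"older continuous matrix coefficients. It rests on one inequality, $|\nabla u|\le C(\varepsilon+|x'|^2)^{-1/2}u$ for nonnegative solutions. The regularity theory for layered media, on which the original proof depends, is not needed.
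\end{abstract}

\section{Introduction and main result}

Let $\Omega\subset\bR^n$ be a bounded $C^2$ domain. Take two $C^2$ inclusions, compactly contained in $\Omega$, which touch only at the origin and are tangent there to $\{x_n=0\}$. Move the upper one up and the lower one down by $\varepsilon/2$, call the resulting sets $D_1$ and $D_2$, and put $\widetilde\Omega=\Omega\setminus\overline{D_1\cup D_2}$. If the inclusions are insulators and the surrounding material has conductivity matrix $a(x)$, the voltage potential solves
\begin{equation}\label{global}
\left\{
\begin{aligned}
\dv(a\nabla u)&=0 &&\text{in }\widetilde\Omega,\\
a\nabla u\cdot\nu&=0 &&\text{on }\partial D_1\cup\partial D_2,\\
u&=\varphi &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the unit normal. The question is how large the electric field $\nabla u$ can become between the inclusions as $\varepsilon\to0$.

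For inclusions of finite, positive conductivity the field stays bounded, by the work of Li and Vogelius \cite{LV} and of Li and Nirenberg \cite{LN}. For insulating discs in the plane, Ammari et al.\ \cite{AKLLL,AKL} found the sharp blow-up rate $\varepsilon^{-1/2}$. Bao, Li and Yin \cite{BLY} proved the upper bound $C\varepsilon^{-1/2}$ in every dimension, and Yun \cite{Yun} found a smaller rate on the shortest segment between two balls in $\bR^3$. Li and Yang \cite{LY} then showed that for all $n\ge3$ the upper bound improves to $C\varepsilon^{-1/2+\beta}$ for some $\beta>0$.

Later work has determined $\beta$ under stronger hypotheses. Weinkove \cite{W} obtained explicit values for balls when $n\ge4$. The optimal exponent for $C^{2,\gamma}$ inclusions was found by Dong, Li and Yang \cite{DLY1,DLY2}; see also Li and Zhao \cite{LZ}. Arguments based on the maximum principle have recently been given by Ma \cite{Ma}, for the Laplacian and $C^{2,\gamma}$ inclusions, and by Chen \cite{Chen}, for the Laplacian and two equal balls. These do not cover the hypotheses of \cite{LY}. The $p$-Laplacian was treated by Dong, Yang and Zhu \cite{DYZ}, and we refer to \cite{DY} for a survey.

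In this paper we give a simpler proof of the main theorem of \cite{LY}, in its full generality. Write $x=(x',x_n)$. We assume that for $|x'|\le R_0$ the two touching boundaries are the graphs of $C^2$ functions $f$ and $g$, with
\begin{equation}\label{fg}
f(0')=g(0')=0,\qquad \nabla f(0')=\nabla g(0')=0,\qquad \nabla^2(f-g)\ge\kappa I_{n-1}
\end{equation}
for some $\kappa>0$. We denote
\[
\Omega_{x_0,r}=\Big\{x:\ |x'-x_0'|<r,\ -\frac\varepsilon2+g(x')<x_n<\frac\varepsilon2+f(x')\Big\},\qquad \Omega_r=\Omega_{0,r}.
\]
The matrix $a$ is symmetric, belongs to $C^\alpha$ for some $\alpha\in(0,1)$, and satisfies $\lambda I\le a\le\Lambda I$ with $\lambda>0$. By a \emph{solution in} $\Omega_{x_0,r}$ we mean a weak solution of $\dv(a\nabla u)=0$ with zero conormal derivative on the upper and lower boundaries. That is, $u\in H^1(\Omega_{x_0,r})$ and
\begin{equation}\label{weak}
\int_{\Omega_{x_0,r}}a\nabla u\cdot\nabla\phi=0
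\end{equation}
for all $\phi\in H^1(\Omega_{x_0,r})$ vanishing near $\{|x'-x_0'|=r\}$. Solutions are $C^1$ in the open set $\Omega_{x_0,r}$ by interior regularity \cite[Section 8.11]{GT}. We use this fact only qualitatively.

The following is \cite[Theorem 1.1]{LY}, with the radius $r_0$ of that theorem equal to $R_0/2$.

\begin{theorem}\label{main}
Let $n\ge3$ and $\varepsilon\in(0,1)$, let $f,g,a$ be as above, and let $u$ be a solution in $\Omega_{R_0}$. Then
\begin{equation}\label{estimate}
|\nabla u(x_0)|\le C\|u\|_{L^\infty(\Omega_{R_0})}\big(\varepsilon+|x_0'|^2\big)^{-1/2+\beta}\qquad\text{for all }x_0\in\Omega_{R_0/2},
\end{equation}
where $\beta\in(0,1/2]$ and $C>0$ depend only on $n$, $\lambda$, $\Lambda$, $R_0$, $\kappa$, $\alpha$, $\|a\|_{C^\alpha(\Omega_{R_0})}$ and the $C^2$ norms of $f$ and $g$ on $\{|x'|\le R_0\}$.
\end{theorem}

A solution of \eqref{global} is bounded by $\|\varphi\|_{L^\infty(\partial\Omega)}$, and standard estimates control its gradient outside $\Omega_{R_0/2}$. So, as in \cite{LY}, the theorem has the following consequence.

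\begin{corollary}
Let $n\ge3$, $\varphi\in C^2(\partial\Omega)$, and let $u\in H^1(\widetilde\Omega)$ solve \eqref{global}. For small $\varepsilon$,
\[
\|\nabla u\|_{L^\infty(\widetilde\Omega)}\le C\|\varphi\|_{C^2(\partial\Omega)}\,\varepsilon^{-1/2+\beta},
\]
with $C$ independent of $\varepsilon$ and $\varphi$.
\end{corollary}

The proof in \cite{LY} flattens the gap and reflects the solution repeatedly, and it does so twice. The first time, on annular regions, it obtains a Harnack inequality. The second time, on small cylinders, it obtains a gradient estimate. The reflected coefficients jump across every reflecting hyperplane. For this reason the gradient estimate requires the theorem of Li and Nirenberg on layered media \cite[Proposition 4.1]{LN}, whose proof has to be revisited to make the constant independent of the number of layers.

Our observation is that the jumps are harmless if, before reflecting, one makes the coefficient matrix equal to the identity \emph{at the point where the gradient is to be estimated}. Reflections preserve the identity matrix. The reflected coefficients are therefore H\"older continuous at that one point, however many layers there are, and a few lines of comparison with harmonic functions bound the gradient there. For nonnegative solutions the result is
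\begin{equation}\label{key}
|\nabla u(x)|\le C\big(\varepsilon+|x'|^2\big)^{-1/2}\,u(x).
\end{equation}
This inequality replaces both halves of the original argument. Integrated along circles it gives the Harnack inequality around the gap, hence decay of the oscillation. Applied once more it turns this decay into \eqref{estimate}. The only substantial estimate that we quote is Moser's Harnack inequality in a ball, which \cite{LY} also uses.

Several ingredients are borrowed. Flattening and repeated reflection come from \cite{BLY}. The use of a Harnack inequality around the gap together with the maximum principle is the idea of \cite{LY}; as in \cite{DYZ}, we apply it on sets centered at the origin. Comparison with harmonic functions goes back to Morrey and Campanato, and the form \eqref{dyadic}, with leading constant one, is used by David and Toro \cite{DT}. A linear normalization of $a$ at the origin appears in \cite[Section 7]{DLY2}. An inequality of the same form as \eqref{key} is stated for the Laplacian in \cite[Lemma 1.1]{Ma}; we do not use it.

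Section 2 contains a gradient estimate in a slab of arbitrary width. In Section 3 we deduce \eqref{key} and Theorem \ref{main}.

\section{A regularity lemma in a slab}

Let $B_r\subset\bR^n$ be the ball of radius $r$ centered at $0$, and let $|\cdot|$ denote the operator norm on matrices. In this section $C$ depends only on $n,\lambda,\Lambda,\alpha$ and the constant $K$ below.

We recall Moser's Harnack inequality \cite[Theorem 8.20]{GT}. If $A$ is a measurable symmetric matrix function with $\lambda I\le A\le\Lambda I$, and $v\in H^1(B_1)$ is a nonnegative weak solution of $\dv(A\nabla v)=0$ in $B_1$, then
\begin{equation}\label{moser}
\sup_{B_{1/4}}v\le C(n,\lambda,\Lambda)\inf_{B_{1/4}}v.
\end{equation}
We first treat coefficients which are H\"older continuous at a single point.

\begin{lemma}\label{ball}
Let $A$ and $v$ be as in \eqref{moser}. Suppose that $|A(y)-I|\le K|y|^\alpha$ for a.e.\ $y\in B_1$, and that $v$ is $C^1$ near $0$. Then $|\nabla v(0)|\le Cv(0)$.
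\end{lemma}

\begin{proof}
For $0<r<1$ put $E(r)=|B_r|^{-1/2}\|\nabla v\|_{L^2(B_r)}$, and let $H$ be the harmonic function in $B_r$ with $v-H\in H^1_0(B_r)$. Testing the equations of $H$ and $v$ with $v-H$ gives
\[
\int_{B_r}|\nabla(v-H)|^2=\int_{B_r}(I-A)\nabla v\cdot\nabla(v-H),
\]
so that $\|\nabla(v-H)\|_{L^2(B_r)}\le Kr^\alpha\|\nabla v\|_{L^2(B_r)}$. Since $|\nabla H|^2$ is subharmonic and $H$ minimizes the Dirichlet integral,
\[
\frac1{|B_{r/2}|}\int_{B_{r/2}}|\nabla H|^2\le\frac1{|B_r|}\int_{B_r}|\nabla H|^2\le E(r)^2.
\]
By the triangle inequality,
\begin{equation}\label{dyadic}
E(r/2)\le\big(1+2^{n/2}Kr^\alpha\big)E(r).
\end{equation}
The product of these factors over $r=2^{-k}$, $k\ge3$, converges. Hence
\[
|\nabla v(0)|=\lim_{k\to\infty}E(2^{-k})\le CE(1/8)\le C\sup_{B_{1/4}}v\le Cv(0),
\]
where the last two steps are Caccioppoli's inequality and \eqref{moser}.
\end{proof}

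By a \emph{slab} we mean the open region between two parallel hyperplanes. The constant in the next lemma depends neither on the width of the slab nor on the distance from $0$ to its faces.

\begin{lemma}\label{slab}
Let $\Sigma$ be a slab containing $0$, and let $b$ be a measurable symmetric matrix function on $\Sigma\cap B_1$ with
\[
\lambda I\le b(y)\le\Lambda I,\qquad |b(y)-b(0)|\le K|y|^\alpha.
\]
Suppose that $w\in H^1(\Sigma\cap B_1)$ is nonnegative, is $C^1$ near $0$, and satisfies
\begin{equation}\label{weakslab}
\int_{\Sigma\cap B_1}b\nabla w\cdot\nabla\psi=0
\end{equation}
for all $\psi\in H^1(\Sigma\cap B_1)$ vanishing near $\partial B_1$. Then $|\nabla w(0)|\le Cw(0)$.
\end{lemma}

\begin{proof}
Let $L=\Lambda^{-1/2}b(0)^{1/2}$, so that $|L|\le1$ and $|L^{-1}|\le(\Lambda/\lambda)^{1/2}$. The function $w(Ly)$ satisfies the hypotheses in the slab $L^{-1}\Sigma$, with coefficients $b(0)^{-1/2}b(Ly)b(0)^{-1/2}$ and with $\lambda/\Lambda$, $\Lambda/\lambda$, $K/\lambda$ in place of $\lambda$, $\Lambda$, $K$. After this substitution and a rotation, we may assume that
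\[
b(0)=I,\qquad \Sigma=\{p<y_n<q\},\qquad p<0<q.
\]

Now fold $\bR^n$ onto $\overline\Sigma$. Let $d=q-p$, let $s$ be the $2d$-periodic function with $s(t)=t$ on $[p,q]$ and $s(t)=2q-t$ on $[q,q+d]$, and set $\pi(y)=(y',s(y_n))$. Since $s$ is $1$-Lipschitz and $s(0)=0$,
\begin{equation}\label{fold}
|\pi(y)|\le|y|.
\end{equation}
On each layer $\Sigma_j=\Sigma+jde_n$, $j\in\bZ$, the map $\pi$ is an isometry $\pi_j$ onto $\Sigma$, with derivative $P_j=\diag(1,\dots,1,(-1)^j)$. Define
\[
v=w\circ\pi,\qquad A=P_j(b\circ\pi)P_j\qquad\text{in }\Sigma_j\cap B_1.
\]
Finitely many layers meet $B_1$, and the traces of $v$ from adjacent layers agree, so $v\in H^1(B_1)$. If $\phi\in C_c^\infty(B_1)$, then each $\phi\circ\pi_j^{-1}$ vanishes near $\partial B_1$ by \eqref{fold}. Thus \eqref{weakslab} gives
\[
\int_{B_1}A\nabla v\cdot\nabla\phi=\sum_j\int_{\Sigma\cap B_1}b\nabla w\cdot\nabla(\phi\circ\pi_j^{-1})=0.
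\]
The matrix $A$ has the same ellipticity constants as $b$. Moreover, since $P_j$ is orthogonal and $P_j^2=I$,
\[
|A(y)-I|=|b(\pi(y))-I|\le K|\pi(y)|^\alpha\le K|y|^\alpha.
\]
So Lemma \ref{ball} applies to $v$, which coincides with $w$ near $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we first transfer Lemma \ref{slab} to the gap, which gives \eqref{key}. We then deduce the decay of the oscillation, and finally combine the two. Constants now depend only on the quantities listed in Theorem \ref{main}. For $|x'|\le R_0$ let
\[
\delta(x')=(\varepsilon+|x'|^2)^{1/2},\qquad h(x')=\varepsilon+f(x')-g(x').
\]
The function $\delta$ is $1$-Lipschitz and less than $1+R_0$. By \eqref{fg} and Taylor's formula,
\begin{equation}\label{h}
C^{-1}\delta^2\le h\le C\delta^2,\qquad |\nabla g|+|\nabla h|\le C\delta.
\end{equation}
We parametrize $\Omega_{R_0}$ by
\[
X(x',t)=\Big(x',\,-\frac\varepsilon2+g(x')+t\,h(x')\Big),\qquad |x'|<R_0,\quad 0<t<1.
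\]
We also put $\rho(x')=c\,\delta(x')$ with $c=R_0/(2+2R_0)$, so that $\rho<\delta/2$ and $\rho<R_0/2$.

\begin{lemma}\label{log}
Let $x_0\in\Omega_{R_0}$ with $|x_0'|\le R_0/2$, and let $\rho=\rho(x_0')$. If $u$ is a nonnegative solution in $\Omega_{x_0,\rho}$, then
\[
|\nabla u(x_0)|\le\frac{C\,u(x_0)}{\delta(x_0')}.
\]
\end{lemma}

\begin{proof}
Write $x_0=X(x_0',t_0)$, $\delta_0=\delta(x_0')$ and $h_0=h(x_0')$. Define
\[
\Phi(y)=X(x',t),\qquad\text{where}\quad x'=x_0'+\rho y',\quad t=t_0+\rho y_n/h_0.
\]
The condition $0<t<1$ defines a slab $\Sigma$ containing $y=0$. The map $\Phi$ is a diffeomorphism of the convex set $Q=\Sigma\cap\{|y'|<1\}$ onto $\Omega_{x_0,\rho}$, with $\Phi(0)=x_0$ and
\[
J:=\rho^{-1}D\Phi=
\begin{pmatrix}
I_{n-1}&0\\[2pt]
\big(\nabla g(x')+t\nabla h(x')\big)^T&h(x')/h_0
\end{pmatrix}.
\]
On $Q$ we have $\delta_0/2\le\delta(x')\le3\delta_0/2$. Hence \eqref{h} gives $C^{-1}\le\det J\le C$, $|J|+|J^{-1}|\le C$, and
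\[
|\nabla_yJ|\le C\rho\big(|\nabla^2g|+|\nabla^2h|+|\nabla h|/h_0\big)\le C\rho\,(1+1/\delta_0)\le C.
\]
Changing variables in \eqref{weak}, we see that $w=u\circ\Phi$ satisfies \eqref{weakslab} with
\[
b=(\det J)\,J^{-1}(a\circ\Phi)J^{-T}.
\]
The bounds on $J$ show that $C^{-1}I\le b\le CI$. Since $a\in C^\alpha$ and $|\Phi(y)-x_0|\le C|y|$, they also show that $|b(y)-b(0)|\le C|y|^\alpha$ in $\Sigma\cap B_1$. By Lemma \ref{slab},
\[
\rho\,|\nabla u(x_0)|=|J(0)^{-T}\nabla w(0)|\le Cw(0)=Cu(x_0).\qedhere
\]
\end{proof}

From now on $u$ is a solution in $\Omega_{R_0}$. We may assume that it is bounded, since otherwise \eqref{estimate} is trivial. Let $\omega(r)=\sup_{\Omega_r}u-\inf_{\Omega_r}u$.

\begin{lemma}\label{decay}
If $n\ge3$, there is $\beta\in(0,1/2]$ such that
\[
\omega(r)\le(2r/R_0)^{2\beta}\,\omega(R_0)\qquad\text{whenever }\sqrt\varepsilon\le r\le R_0.
\]
\end{lemma}

\begin{proof}
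Let $\sqrt\varepsilon\le r\le R_0/2$, $v=u-\inf_{\Omega_{2r}}u$, and $S_r=\Omega_{R_0}\cap\{|x'|=r\}$. For $x\in S_r$ we have $r\le\delta(x')\le\sqrt2\,r$, and so $\Omega_{x,\rho(x')}\subset\Omega_{2r}$. Lemma \ref{log} gives
\[
|\nabla v|\le Cv/r\qquad\text{on }S_r.
\]
Since $n\ge3$, any two points $X(x',t)$ and $X(\tilde x',\tilde t)$ of $S_r$ can be joined in $S_r$: move $x'$ to $\tilde x'$ along a great circle with $t$ fixed, and then move $t$ to $\tilde t$. By \eqref{h} this path has length at most $Cr$. Gronwall's inequality along it yields
\begin{equation}\label{harnack}
\sup_{S_r}v\le C_1\inf_{S_r}v
\end{equation}
for some constant $C_1\ge2$.

Next, $\inf_{S_r}v\le v\le\sup_{S_r}v$ in $\Omega_r$, by the maximum principle. Indeed, let $\phi=(v-\sup_{S_r}v)_+$ in $\Omega_r$ and $\phi=0$ in the rest of $\Omega_{R_0}$. Then $\phi$ is admissible in \eqref{weak}, which gives $\nabla\phi=0$ and hence $\phi=0$. The lower bound follows in the same way. Together with \eqref{harnack}, this implies
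\[
\omega(r)\le\sup_{S_r}v-\inf_{S_r}v\le(1-C_1^{-1})\sup_{S_r}v\le(1-C_1^{-1})\,\omega(2r).
\]
Define $\beta\in(0,1/2]$ by $2^{-2\beta}=1-C_1^{-1}$. Given $\sqrt\varepsilon\le r\le R_0$, choose the integer $k\ge0$ with $R_0/2<2^kr\le R_0$. Iterating $k$ times, we get $\omega(r)\le2^{-2\beta k}\omega(R_0)\le(2r/R_0)^{2\beta}\omega(R_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0\in\Omega_{R_0/2}$, $\delta_0=\delta(x_0')$ and $r=\min\{2\delta_0,R_0\}$. Then
\[
\omega(r)\le(4\delta_0/R_0)^{2\beta}\omega(R_0).
\]
This is Lemma \ref{decay} if $2\delta_0\le R_0$, and it is trivial otherwise. Since $\Omega_{x_0,\rho(x_0')}\subset\Omega_r$, Lemma \ref{log} applies to $u-\inf_{\Omega_r}u$ and gives
\[
|\nabla u(x_0)|\le C\delta_0^{-1}\omega(r)\le C\delta_0^{-1+2\beta}\|u\|_{L^\infty(\Omega_{R_0})}.
\]
As $\delta_0^2=\varepsilon+|x_0'|^2$, this is \eqref{estimate}.
\end{proof}

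\begin{remark}
The hypothesis $n\ge3$ entered only through the connectedness of $S_r$. Lemma \ref{log} holds for all $n\ge2$, and applied to $u-\inf u$ it recovers the bound $C\varepsilon^{-1/2}$ of \cite{BLY}.
\end{remark}

\end{document}
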